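# Nonlinear perturbations of spiky strings in anti-de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiky strings are studied under finite perturbations, using the full equations of motion instead of the Jacobi equations. It is shown that every closed spiky string in $AdS_3$, whatever its spin and number of spikes, is orbitally stable for all time in $AdS_d\times\mathcal N$. Here $d\ge3$ and $\mathcal N$ is any complete Riemannian manifold, so that $AdS_5\times S^5$ is included. The proof rests on the fact that a spiky string is determined, up to rotations, by its charges and the spectrum of its monodromy. In $2+1$ dimensions the spikes survive small perturbations and are not rounded off. Dual spiky strings behave differently: when large, they are linearly unstable in $AdS_d$ for $d\ge4$.

## 1 Introduction

Closed strings which rotate rigidly and carry cusps go back to Burden and Tassie [1]. They entered the AdS/CFT correspondence through the folded string of Gubser, Klebanov and Polyakov [2] and the spiky strings of Kruczenski [3], which describe higher twist operators. Jevicki and Jin [4] wrote them in conformal gauge. Dual solutions, with spikes pointing inwards, were found by Mosaffa and Safarzadeh [5].

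The stability of spiky strings has been examined at linear order. Bhattacharya, Kar and Panigrahi [6] solved the Jacobi equations in flat spacetime and found finite normal modes. They concluded that spiky strings and their duals are stable, and that the spikes are rounded off. The same authors later treated $AdS_3$ [7], where they found numerically modes which vanish at the spikes. The fluctuation operators of the folded string were solved in [8]. At the nonlinear level, Sun and Deconinck [9] proved the orbital stability of smooth elliptic solutions of the sinh-Gordon equation. Their result does not cover spiky strings, since the sinh-Gordon field is singular at a spike and describes only motion inside $AdS_3$.

In this article, we prove nonlinear stability for all time, with no restriction on the direction or symmetry of the perturbation. The precise statement is given at the end of Section 2. The conclusion is not automatic for rigidly rotating strings, as we show by finding growing modes of the dual spikes.

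Our main tool is the Lax connection [10], whose spectral curves for spiky strings were studied by Dorey and Losi [11]. The idea of deducing stability from the spectrum is due to McKean [12], for the KdV equation. The uniqueness result we need is an analogue of Hochstadt's theorem on one-gap potentials [13]. Our positivity and growth estimates are modelled on the Krein–de Branges theory of canonical systems [14]. The new work lies in proving uniqueness for $SO(2,d-1)$, and for data rough enough to include weak limits of strings.

Section 2 sets up the solutions and the notion of distance. Section 3 proves stability and discusses the fate of the spikes. Dual spikes are treated in Section 4, and Section 5 contains our conclusions.

## 2 Spiky strings in $AdS_d\times\mathcal N$: embeddings and slices

We write $AdS_d$ as $Y\cdot Y=-1$ in $\mathbb R^{2,d-1}$, with timelike basis vectors $e_0,e_{0'}$ and spacelike ones $e_1,\dots,e_{d-1}$. We put $Z=Y^0+iY^{0'}=\cosh\rho\,e^{it}$, with $t$ unwrapped. On $AdS_3\subset\mathbb R^{2,2}$ we also put $Y^1+iY^2=\sinh\rho\,e^{i\theta}$. Bars $|\cdot|$ denote Euclidean norms.

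Bivectors act as elements of $so(2,d-1)$ through $(a\wedge b)v=a(b\cdot v)-b(a\cdot v)$. Translations of $t$ and $\theta$ are generated by $\Xi=e_0\wedge e_{0'}$ and $\Theta=e_2\wedge e_1$.

In conformal gauge, with $x^\pm=\tau\pm\sigma$, a string $(Y,X)$ obeys
$$\partial_+\partial_-Y=(\partial_+Y\cdot\partial_-Y)\,Y,\qquad \partial_\pm Y\cdot\partial_\pm Y=-|\partial_\pm X|^2_{\mathcal N}\le 0, \tag{2.1}$$
and $X$ is a wave map into $\mathcal N$. We consider smooth solutions on a cylinder with $\partial_\pm Y$ nonzero and future directed. Spikes are allowed.

The energy of a tangent vector $A$ is $\mathcal E(A)=-\Xi Y\cdot A=\cosh^2\!\rho\;dt(A)$. If $A$ is future causal and $A_Z$ is its $Z$ component, the line element gives
$$|A_Z|\le \mathcal E(A),\qquad |A|\le\sqrt2\,\mathcal E(A). \tag{2.2}$$

Take a curve going once round the worldsheet, with parameter $s\in\mathbb R/\mathbb Z$ and $dx^+\ge0\ge dx^-$. Define the future causal vectors $A_\pm=\pm(dx^\pm/ds)\,\partial_\pm Y$. Then
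$$\frac{dY}{ds}=A_+-A_-,\qquad Q=\oint Y\wedge(A_++A_-)\,ds,\qquad E=\oint\mathcal E(A_++A_-)\,ds . \tag{2.3}$$
The Noether charge $Q$ and its energy component $E$ do not depend on the curve. On a curve of constant $t$ we choose $s$ so that $\mathcal E(A_\pm)=E/2$.

More generally, we call a *slice* any triple $(Y,A_+,A_-)$ in which

- $Y$ is a Lipschitz loop at constant $t$;
- $A_\pm$ are measurable future causal vectors along $Y$, with $\mathcal E(A_\pm)=E/2>0$;
- $dY/ds=A_+-A_-$.

The distance between two slices is the energy norm
$$\sup|Y-\tilde Y|+\|A_+-\tilde A_+\|_{L^2}+\|A_--\tilde A_-\|_{L^2}. \tag{2.4}$$

Let us now recall the spiky strings [3,4]. They lie in $AdS_3$, at a point of $\mathcal N$, and have $t=\tau+f(\sigma)$, $\theta=\omega\tau+g(\sigma)$, $\rho=\rho(\sigma)$, where
$$f'=\frac{\omega C}{\cosh^2\rho},\qquad g'=\frac{C}{\sinh^2\rho},\qquad \rho'^2=(\cosh^2\rho-\omega^2\sinh^2\rho)\Big(1-\frac{C^2}{\sinh^2\rho\cosh^2\rho}\Big). \tag{2.5}$$
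Here $\omega=\coth\rho_1$, $C=\sinh\rho_0\cosh\rho_0$ and $0\le\rho_0<\rho_1$. The spikes sit at $\rho_1$ and the valleys at $\rho_0$. The case $\rho_0=0$ is the folded string.

We fix any member of this family which closes after $n$ spikes, with any winding. It satisfies $\partial_\tau Y=\Omega Y$ with $\Omega=\Xi+\omega\Theta$. Its charge $Q_*$ commutes with $\Omega$, so that
$$Q_*=E_*\Xi-S_*\Theta,\qquad S_*=\omega\oint\frac{\sinh^2\rho\cosh^2\rho-C^2}{\cosh^2\rho}\,d\sigma,\qquad E_*>S_*>0 . \tag{2.6}$$
The inequality $E_*>S_*$ holds because $\sinh^2\!\rho\,|d\theta(A)|<\mathcal E(A)$ for causal $A\neq0$.

Let $\mathcal O$ be the set of slices of this string and of its rotations in $\theta$, with any origin of $s$. It is invariant under time translations. Our main result is the following.

> **Stability.** Let $d\ge3$ and let $\mathcal N$ be complete. For every $\epsilon>0$ there is a $\delta>0$ such that any smooth closed string in $AdS_d\times\mathcal N$ with one slice within $\delta$ of $\mathcal O$ exists for all $t\in\mathbb R$ and has all its slices within $\epsilon$ of $\mathcal O$.

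By the constraint in (2.1), the derivatives of $X$ then also remain small in $L^2$.

## 3 Perturbations of spiky strings in $AdS_d\times\mathcal N$

We begin with some properties of arbitrary closed strings, and then specialise to the solution (2.5).

### 3.1 Bounds and conserved quantities for general worldsheets

**Confinement.** Suppose that $Q$ is close to $Q_*$, and let $Y_0$ be a point on a curve as in (2.3). By (2.2), $|Y-Y_0|\le\sqrt2E$ along the curve. With $A=A_++A_-$, the quantities
$$A\cdot Y_0=A\cdot(Y_0-Y),\qquad Y\cdot Y_0=-1-\tfrac12(Y-Y_0)\cdot(Y-Y_0)$$
are therefore bounded in terms of $E$ and $|A|$. It follows that $QY_0=\lambda Y_0+O(1)$, where $\lambda=\oint A\cdot Y_0\,ds$ is real. The $Z$ component of $QY_0$ is $iE_*Z_0+O(|Q-Q_*|\,|Z_0|)$. Hence $|Z_0|$ is bounded, and all such strings stay in a fixed region $\rho\le\rho_{\max}$.

**Global existence.** Put $\mathcal E_\pm=\mathcal E(\partial_\pm Y)$ and let $\sigma$ have period $2\pi$. The norms of $\partial_\pm Y$ are constant along $x^\mp$, and (2.1), (2.2) give
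$$|\partial_\mp\mathcal E_\pm|\le\mathcal E_+\mathcal E_- .$$
A null segment with $\Delta x^\mp\le2\pi$ can be completed to a curve as in (2.3), so $\int\mathcal E_\mp dx^\mp\le E$ along it. Thus $\log\mathcal E_\pm$ grows at most linearly in $|\tau|$. The first derivatives of $Y$ and $X$ stay bounded on bounded $\tau$ intervals, and the solution extends to all $\tau$.

The two null segments from $(\tau,\sigma)$ to $(\tau+\pi,\sigma+\pi)$ form a curve as in (2.3). The increase of $t$ along them obeys $E\le2\,\Delta t\,\cosh^2\rho_{\max}$. Hence $t\to\pm\infty$ as $\tau\to\pm\infty$, and the string has a slice at every $t$. (For related results in globally hyperbolic spacetimes, see [15].)

**The monodromy.** For tangent vectors $A,B$ at $Y$ one has $[Y\wedge A,Y\wedge B]=A\wedge B$. With this identity, (2.1) implies that
$$\partial_\pm\Psi=(1-\ell^{\pm1})\,(Y\wedge\partial_\pm Y)\,\Psi$$
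is compatible for every $\ell\ne0$. Along a slice it reads
$$\frac{d\Psi}{ds}=U\Psi,\qquad U=Y\wedge\big[(1-\ell)A_+-(1-\ell^{-1})A_-\big]. \tag{3.1}$$
This defines a monodromy $M(\ell)$ for any slice and base point. On a string, its characteristic polynomial is conserved. Let $\mathcal Rv=v+2(Y\cdot v)Y$ be the reflection along the base point. From (3.1) we get
$$M(\bar\ell)=\overline{M(\ell)},\qquad M(-\ell)=\mathcal RM(\ell)\mathcal R,\qquad M(\ell)=1-(\ell-1)Q+O\big((\ell-1)^2\big). \tag{3.2}$$

**Positivity.** Let $\mathcal D$ be the set of complex null vectors $\zeta=u_1-iu_2$ for which $(u_1,u_2)$ spans a negative definite plane, oriented like $(e_0,e_{0'})$. Let $\operatorname{Im}\ell>0$ and put
$$B=A_++|\ell|^{-2}A_-,\qquad m(B)=\sqrt{-B\cdot B}.$$
Then $\operatorname{Im}U=-\operatorname{Im}\ell\;Y\wedge B$. A solution $\zeta$ of (3.1) with values in $\mathcal D$ obeys
$$\frac{d}{ds}(-\bar\zeta\cdot\zeta)=4\operatorname{Im}\ell\,\big[(Y\cdot u_1)(B\cdot u_2)-(Y\cdot u_2)(B\cdot u_1)\big]\ \ge\ 2\operatorname{Im}\ell\;m(B)\,(-\bar\zeta\cdot\zeta). \tag{3.3}$$
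The inequality holds for timelike $B$ because orthogonal projection onto a negative definite plane does not decrease the area of another such plane. It extends to null $B$ by continuity.

So $M$ preserves $\mathcal D$, and in the same way $M^{-1}$ preserves the conjugate set $\mathcal D^*$. Iterating (3.3), the spectral radius of $M$ satisfies
$$\log r(M)\ \ge\ \operatorname{Im}\ell\oint\big(m(A_+)+|\ell|^{-2}m(A_-)\big)\,ds . \tag{3.4}$$

Suppose that, throughout the upper half plane, $M$ has a simple eigenvalue $\mu_1$ larger in modulus than all others. Let $\zeta,\eta$ be the eigenvectors for $\mu_1,\mu_1^{-1}$. The difference of the two spectral projections is
$$\Pi_1=\frac{\zeta\wedge\eta}{\zeta\cdot\eta}.$$
Applying powers of $M^{\pm1}$ shows that $\zeta$ and $\eta$ lie in the closures of $\mathcal D$ and $\mathcal D^*$ respectively.

Choose real null vectors $p,p'$ with $p\cdot p'=-\frac12$. The elements of $\mathcal D\cup\mathcal D^*$ are the multiples of $p'+z+(z\cdot z)p$, with $z\perp p,p'$ and $\operatorname{Im}z$ timelike. The two sets correspond to the two time orientations of $\operatorname{Im}z$. If $z_1,z_2$ represent $\zeta,\eta$, and $v\perp p,p'$ is real and timelike, then
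$$v\cdot\Pi_1p=\frac{v\cdot z}{z\cdot z},\qquad z=z_1-z_2 .$$
The inversion $z\to z/(z\cdot z)$ is induced by the isometry exchanging $p$ and $p'$, so it keeps $\operatorname{Im}z$ timelike. The imaginary part of $v\cdot\Pi_1p$ therefore has a fixed sign. By continuity, this remains true in the weak sense when $\zeta,\eta$ are on the boundary.

Thus $\pm v\cdot\Pi_1(\ell)p$ is a Herglotz function, that is, it is holomorphic with nonnegative imaginary part in the upper half plane. These matrix elements determine $\Pi_1$ linearly. The Herglotz representation then gives, for every real $\ell_0$,
$$|\Pi_1(\ell)|\le \text{const}\,\frac{1+|\ell|^2}{\operatorname{Im}\ell},\qquad \lim_{y\downarrow0}\,iy\,\Pi_1(\ell_0+iy)\ \text{ is a real matrix.} \tag{3.5}$$

**Growth.** Call a holomorphic function on $\mathbb C\setminus\{0\}$ of *minimal type* if it is bounded by $e^{o(|\ell|)}$ at infinity and by $e^{o(1/|\ell|)}$ at zero. If $A_\pm$ are null, then $M$ is of minimal type.

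Indeed, $Y\wedge A_+$ is then nilpotent and bounded. By compactness, finitely many matrices suffice to conjugate each of its values to norm less than $\epsilon$. Approximating in measure, we find a step function $G(s)$ with
$$\oint|G\,(Y\wedge A_+)\,G^{-1}|\,ds\le2\epsilon .$$
Gronwall's inequality on each step gives $|M|\le c_\epsilon e^{2\epsilon|\ell|}$ for $|\ell|\ge1$. The point $\ell=0$ is treated in the same way, using $A_-$.

### 3.2 The case of spiky strings

On the solution (2.5), consider
$$K(\ell)=K_0+Y\wedge(\ell\,\partial_+Y+\ell^{-1}\partial_-Y),\qquad K_0=\Omega-Y\wedge\Omega Y . \tag{3.6}$$
This is $\Omega$ minus the $\tau$ component of the Lax connection. Flatness and the relation $\partial_\tau Y=\Omega Y$ show that $dK/ds=[U,K]$ along any worldsheet curve. In particular $K$ commutes with $M$.

Put $\mathrm{vol}=e_0\wedge e_{0'}\wedge e_1\wedge e_2$. For any $w$ tangent to $AdS_3$,
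$$Y\wedge w\wedge\Omega=\big(\sinh^2\!\rho\;d\theta(w)-\omega\cosh^2\!\rho\;dt(w)\big)\,\mathrm{vol}. \tag{3.7}$$
Applying this to $\partial_\pm Y$, we find $\operatorname{tr}K^2=-2(1+\omega^2)$ and
$$K\wedge K=-2F\,\mathrm{vol},\qquad F=a\ell+\frac b\ell,\qquad a,b=\frac{\omega\pm(\omega^2-1)C}{2}. \tag{3.8}$$
Both $a$ and $b$ are positive, because $\rho_0<\rho_1$.

Now use $so(2,2)=sl(2,\mathbb R)_L\oplus sl(2,\mathbb R)_R$. By (3.8), the two components of $K$ have
$$4\det K_L=1+\omega^2+2F,\qquad 4\det K_R=1+\omega^2-2F .$$
For $\ell>0$, $K_L$ is elliptic. The component $K_R$ is elliptic on a bounded open interval $I\ni1$ and hyperbolic outside $\bar I$. Its determinant has simple zeros at the ends of $I$.

Let $\nu_{L,R}$ be the eigenvalues of $M_{L,R}$ with $\gamma_{L,R}=\log|\nu_{L,R}|\ge0$. The eigenvalues of $M$ are
$$\mu_1^{\pm1},\quad \mu_2^{\pm1},\quad 1\ \ (d-3\text{ times}),\qquad \mu_1=\nu_L\nu_R,\quad \mu_2=\nu_R/\nu_L .$$
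We need three facts about them.

*(i) $\gamma_L,\gamma_R>0$ for non-real $\ell$.* Away from the spikes the vector $B$ of (3.3) is timelike. Then $Y\wedge B$ is conjugate to a positive multiple of $\Xi$, and both its components are elliptic. The $SL(2,\mathbb R)$-invariant Hermitian form on $\mathbb C^2$ is therefore strictly monotone along solutions in either factor. This excludes eigenvalues of modulus one.

*(ii) For $\ell>0$ we have $\gamma_L=0$, while $\gamma_R=0$ on $\bar I$ and $\gamma_R>0$ outside $\bar I$.* A real matrix of $SL(2,\mathbb R)$ commuting with an elliptic generator is a rotation, which gives the two equalities. Outside $\bar I$, the eigenvalue of $M_R$ on an eigenline of $K_R$ is analytic and is real for real $\ell$. If it were $\pm1$ at some point, the open mapping theorem would give nearby non-real $\ell$ where it has modulus one. This contradicts (i).

*(iii) $\gamma_R>\gamma_L$ in the open first quadrant.* The difference is harmonic there and is $O(|\ell|+|\ell|^{-1})$. By (ii) it is nonnegative and not identically zero on the positive real axis. It vanishes on the imaginary axis by (3.2), since $\mathcal R$ exchanges the two factors. The Phragmén–Lindelöf principle and the strong maximum principle give the claim.

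Hence $\mu_1$ is simple and dominant in the upper half plane. Moreover, the five numbers $1,\mu_1^{\pm1},\mu_2^{\pm1}$ are distinct except on a discrete subset of the two axes. We call the remaining values of $\ell$ *generic*.

At generic $\ell$, the matrices $M-M^{-1}$ and $M^2-M^{-2}$ span the commutant of $M$ in the complexified $so(2,2)$. Therefore
$$K=\alpha_1(M-M^{-1})+\alpha_2(M^2-M^{-2}). \tag{3.9}$$
Taking traces against these two matrices and using Cramer's rule, we see that $\alpha_1,\alpha_2$ are ratios of functions of minimal type. They are even in $\ell$, real on the real axis, and independent of the base point.

We write $i\kappa_j$ for the eigenvalue of $K$ on the $\mu_j$ eigenvector. Then
$$\kappa_1\kappa_2=\pm F,\qquad \kappa_j=O(|\ell|^{1/2}+|\ell|^{-1/2}).$$

### 3.3 Slices with the spectrum of a spiky string

We now establish the central fact.

> **Uniqueness.** Let a slice in $AdS_d$ have charge $Q_*$, and let its monodromy $\tilde M(\ell)$ have the same characteristic polynomial as $M(\ell)$ for every $\ell$. Then the slice belongs to $\mathcal O$.

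Since $M$ is of minimal type, (3.4) with $\ell\to i\infty$ and $\ell\to i0$ forces $m(A_\pm)=0$ almost everywhere. So $A_\pm$ are null, and $\tilde M$ is of minimal type too.

At generic $\ell$, let $\Pi_j$ be the spectral projection of $\tilde M$ for $\mu_j$ minus that for $\mu_j^{-1}$. The matrix $\Pi_1$ obeys (3.5). Define the meromorphic matrix
$$\tilde K=\alpha_1(\tilde M-\tilde M^{-1})+\alpha_2(\tilde M^2-\tilde M^{-2}). \tag{3.10}$$
We shall show that $\tilde K$ has the form (3.6). Its poles can only lie on the axes. By (3.2), it is enough to examine the positive half axes.

**The imaginary axis.** By (3.2), $\tilde M(iy)$ preserves the real space $V=i\mathbb RY\oplus T_YAdS_d$, which has signature $(1,d)$. The simple dominant eigenvalue $\mu_1$ is then real, so $\Pi_1$ is a unit boost generator in a plane of $V$. On the Euclidean complement of this plane, $\tilde M$ is orthogonal and hence diagonalisable.

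Thus $\tilde M$ is annihilated by $(\mu-1)\prod_j(\mu-\mu_j)(\mu-\mu_j^{-1})$. This identity extends analytically to all $\ell$, and so at generic $\ell$
$$\tilde K=i\kappa_1\Pi_1+i\kappa_2\Pi_2 . \tag{3.11}$$

On the imaginary axis, $i\Pi_2$ is a unit rotation generator in the Euclidean complement. Fix a unit timelike $u\in V$, and let $r$ be the length of its component in that complement. In an orthonormal frame containing $u$, the Hilbert–Schmidt norm of $H\in so(V)$ is given by $\|H\|^2=4\,Hu\cdot Hu-\operatorname{tr}H^2$. Hence
$$\|\Pi_2\|^2\le 2+4r^2=\|\Pi_1\|^2 .$$
By (3.5) and (3.11), $\tilde K$ has no poles on this axis and satisfies
$$\tilde K(iy)=O(|y|^{3/2}+|y|^{-3/2}). \tag{3.12}$$

**The real axis.** Let $\ell_0>0$. The eigenvalues $\nu_{L,R}$ are attached to eigenlines of $K_{L,R}$. They therefore continue from the upper half plane as holomorphic functions of $\ell-\ell_0$, or of $(\ell-\ell_0)^{1/2}$ if $\ell_0$ is an end of $I$. So $\Pi_1$ is meromorphic in the same variable, and (3.5) gives
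$$\Pi_1=\frac{H}{\ell-\ell_0}+O(|\ell-\ell_0|^{-1/2}),\qquad H\ \text{real}.$$
We claim that $H=0$. There are two cases.

- If $\ell_0\in\bar I$, approach it through $I$. There $|\mu_1|=1$ and $\eta=\bar\zeta$, so $\Pi_1$ is purely imaginary. Hence $H=0$.
- If $\ell_0\notin\bar I$, then $\mu_2=\bar\mu_1$ and $\Pi_2=\overline{\Pi_1}$ at nearby real points. The sum $\Pi_1+\Pi_2=2\operatorname{Re}\Pi_1$ is the difference of the spectral projections for the outside and the inside of the unit circle. It is bounded near $\ell_0$, because $\gamma_R(\ell_0)>0$. Again $H=0$.

If $\ell_0\notin I$, we can approach it through real points outside $\bar I$, where $|\Pi_2|=|\Pi_1|$. This gives $\tilde K=O(|\ell-\ell_0|^{-1/2})$, which excludes a pole.

If $\ell_0\in I$, there is no branching, so $\Pi_1$ is bounded. At generic real points nearby, $\zeta$ lies in the closure of $\mathcal D$ and $\zeta\cdot\bar\zeta\ne0$, so $\zeta\in\mathcal D$. Thus $i\Pi_1$ rotates a negative definite plane, which stays in a compact set of such planes. Since $i\Pi_2$ is a unit rotation generator in the Euclidean complement, it is bounded as well. So there is no pole in this case either.

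**The form of $\tilde K$.** The entries of $\tilde K$ are now holomorphic ratios of functions of minimal type. Such a ratio is itself of minimal type. To see this, note that by Jensen's formula the circular mean of the logarithm of the modulus of the denominator is at least $-O(|\log|\ell||)$. The circular mean of $\log^+|\tilde K|$ is therefore $o(|\ell|+|\ell|^{-1})$, and subharmonicity turns this into a pointwise bound.

An entire function of minimal exponential type which is $O(|\ell|^k)$ on a line is a polynomial of degree at most $k$ [16]. Apply this to the two halves of the Laurent series of $\tilde K$, using (3.12). The symmetries (3.2) then give, at every base point,
$$\tilde K=\tilde K_0+Y\wedge(\ell\,k_++\ell^{-1}k_-),\qquad \tilde K_0Y=0, \tag{3.13}$$
with real tangent vectors $k_\pm$. By (3.10), $d\tilde K/ds=[U,\tilde K]$, and the coefficients are Lipschitz in $s$.

As $\ell\to1$, both $(\tilde M-1)/(1-\ell)$ and $(M-1)/(1-\ell)$ tend to $Q_*$. By (2.6), the nonzero eigenvalues of $Q_*$ are simple. So the spectral projections of $\tilde M$ and $M$ have the same limits, and (3.11) gives
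$$\tilde K(1)=\Omega,\qquad \Omega Y=k_++k_- . \tag{3.14}$$

**The slice lies in $AdS_3$.** By (3.11), $\tilde K\wedge\tilde K=-2\kappa_1\kappa_2\,\Pi_1\wedge\Pi_2$. Since $\Pi_1,\Pi_2$ are locally bounded on the imaginary axis, this vanishes at $\ell=i\sqrt{b/a}$, where $F=0$. Taking real and imaginary parts in (3.13) gives
$$\tilde K_0\wedge\tilde K_0=0,\qquad a\,Y\wedge k_-\wedge\tilde K_0=b\,Y\wedge k_+\wedge\tilde K_0 .$$
At $\ell=1$ we have $\Omega\wedge\Omega=-2(a+b)\,\mathrm{vol}$. Consequently
$$Y\wedge k_+\wedge\tilde K_0=-a\,\mathrm{vol},\qquad Y\wedge k_-\wedge\tilde K_0=-b\,\mathrm{vol}. \tag{3.15}$$
So $Y$ and $k_\pm$ lie in $\mathbb R^{2,2}$, and $k_\pm$ never vanish.

**The slice is a spiky string.** The terms of order $\ell^{\pm2}$ in $d\tilde K/ds=[U,\tilde K]$ give $A_\pm\wedge k_\pm=0$. Hence $k_\pm$ are null, and $A_\pm=c_\pm k_\pm$ with continuous nonvanishing coefficients $c_\pm=E_*/(2\mathcal E(k_\pm))$.

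Choose a point of the slice with $\rho\ne0$, which exists since $S_*\neq0$. Put $w=k_+-k_-$ there. By (3.14) and (3.15),
$$w\cdot\Omega Y=0,\qquad Y\wedge w\wedge\Omega=(1-\omega^2)\,C\,\mathrm{vol},\qquad w\cdot w=-\Omega Y\cdot\Omega Y .$$
With (3.7), the first two equations give
$$dt(w)=\frac{\omega C}{\cosh^2\rho},\qquad d\theta(w)=\frac{C}{\sinh^2\rho}.$$
The third then says that $d\rho(w)^2$ equals the right side of the last equation in (2.5). This forces $\rho_0\le\rho\le\rho_1$. Thus, at this point, $(Y,k_+,k_-)$ coincides with $(Y,\partial_+Y,\partial_-Y)$ at a point of a rotated copy of the spiky string. In particular $c_\pm>0$.

For given functions $c_\pm(s)$, the equations
$$\frac{dY}{ds}=c_+k_+-c_-k_-,\qquad \frac{d\tilde K}{ds}=[U,\tilde K]$$
form a closed system of ordinary differential equations, polynomial in $Y$ and the coefficients of $\tilde K$. The rotated spiky string solves the same system along the path $dx^\pm=\pm c_\pm ds$, with the same initial values. The two solutions therefore agree.

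Our slice thus runs monotonically along a constant $t$ curve of the spiky string. Its energy is $E_*$, so it covers that curve exactly once. This proves the uniqueness statement.

### 3.4 Stability

Global existence was shown in Section 3.1. Suppose that the stability statement fails. Then there is a sequence of strings whose initial slices approach $\mathcal O$, each having another slice $(Y_k,A_{k\pm})$ at distance at least $\epsilon$ from $\mathcal O$.

Translate these latter slices to $t=0$. This preserves their distance from $\mathcal O$, the number $|Q_k-Q_*|$, and the spectrum of the monodromy. By the conservation laws, $Q_k\to Q_*$, and for every $\ell$ the characteristic polynomials converge to that of $M(\ell)$.

By confinement and (2.2), the $Y_k$ are uniformly bounded and uniformly Lipschitz, and the $A_{k\pm}$ are uniformly bounded. Along a subsequence, $Y_k\to Y$ uniformly and $A_{k\pm}\to A_\pm$ weakly-$*$ in $L^\infty$. The limit is a slice, because the causal cone is closed and convex.

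Both $Q$ and $U$ are linear in $A_\pm$. Hence the charges converge and, by the Arzelà–Ascoli theorem, so do the solutions of (3.1). The limit therefore satisfies the hypotheses of Section 3.3, and it belongs to $\mathcal O$.

It remains to show that the convergence is strong. The quadratic form
$$g_Y(A)=A\cdot A+2(A\cdot Y)^2+\frac{2\,\mathcal E(A)^2}{\cosh^2\rho}$$
is positive definite on $\mathbb R^{2,d-1}$ and continuous in $Y$. Since $A_{k\pm}$ are causal and the limits $A_\pm$ are null,
$$\oint g_{Y_k}(A_{k\pm})\,ds\ \le\ \oint\frac{E_k^2}{2\cosh^2\rho_k}\,ds\ \longrightarrow\ \oint g_Y(A_\pm)\,ds .$$
Weak convergence together with this bound on the norms gives convergence in $L^2$. So the distance (2.4) from $\mathcal O$ tends to zero. This is a contradiction, and the stability statement is proved.

### 3.5 The spikes in $2+1$ dimensions

Let us now see what happens to the spikes when the target is $AdS_3$ itself. The vectors $A_\pm$ are then null, and their spatial parts have equal nonzero length. The angle $\varphi(s)$ between these spatial parts defines a map from the circle to the circle. The spikes, where $dY/ds=0$ and the string moves at the speed of light, are the zeros of $\varphi$. The degree of $\varphi$ does not depend on $t$.

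On the solution (2.5), $dY/ds$ is proportional to $\rho'\partial_\rho+(g'-\omega f')\partial_\theta$. This has a simple zero at each spike and no other zeros. The spikes are related by rotations, so all $n$ zeros of $\varphi$ have the same sign, and the degree is $\pm n$. If the initial $Y$ and $A_\pm$ are uniformly close to those of the spiky string, the degree is unchanged. The perturbed string then has **at least $n$ spikes at every time**.

The flat case of [6] is elementary by comparison. There $A_\pm(s,t)=A_\pm(s\pm t/E,0)$, so the $L^2$ distance of $A_\pm$ from the family of spiky slices is constant in time, in any dimension. In $2+1$ dimensions the degree argument applies as above; topological arguments of this kind are known from [17,18].

Exact solutions in $2+1$ dimensions therefore do not show the rounding off reported in [6]. The profiles drawn there are first order approximations, taken at fixed worldsheet time rather than at fixed $t$.

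## 4 Extension to dual spiky strings

The dual spikes [5] are obtained by exchanging $\tau$ and $\sigma$ in the embedding:
$$t=\sigma+f(\tau),\qquad\theta=\omega\sigma+g(\tau),\qquad\rho=\rho(\tau).$$
Equations (2.5) hold with $\tau$ derivatives, and now $\rho_1\le\rho\le\rho_0$. We show that, for every $n\ge1$ and all sufficiently large $\rho_0$, there is a closed dual string with $n$ spikes, and that it has an exponentially growing mode in $AdS_d$ for $d\ge4$.

The conformal factor is $\Lambda=\omega^2\sinh^2\rho-\cosh^2\rho$. With $x_j=\cosh2\rho_j$, integration of (2.5) gives
$$\Lambda=k^2\lambda^2\operatorname{cn}^2(\lambda\tau,k),\qquad \lambda^2=(\omega^2-1)x_0,\qquad k^2=\frac{x_0-x_1}{2x_0}<\frac12 .$$
Over one period $T=2\mathbf K(k)/\lambda$, the functions $f$ and $g$ increase by
$$\Delta f=2\omega\int_{\rho_1}^{\rho_0}\frac{\tanh\rho\,d\rho}{\sqrt{\Lambda\,(1-C^{-2}\sinh^2\rho\cosh^2\rho)}},\qquad \Delta g=2\int_{\rho_1}^{\rho_0}\frac{\coth\rho\,d\rho}{\sqrt{\Lambda\,(1-C^{-2}\sinh^2\rho\cosh^2\rho)}} .$$
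The string closes under $(\tau,\sigma)\to(\tau+nT,\sigma-n\Delta f)$ if $\omega\Delta f-\Delta g=2\pi/n$.

As $\rho_0\to\infty$ the integrals become elementary, and both $\Delta f$ and $\Delta g$ tend to $\pi$, locally uniformly in $\omega>1$. By the intermediate value theorem, closed solutions exist for all large $\rho_0$, with $\omega\to1+2/n$, as found in [5]. Along this family $\lambda\to\infty$ and $T\to0$.

A normal perturbation $\delta Y=\phi\,e_3$ decouples from the others at linear order. By (2.1) it obeys
$$\partial_\tau^2\phi-\partial_\sigma^2\phi+2\Lambda\phi=0 .$$
Setting $\phi=e^{i\beta\sigma}R(\tau)$, we obtain the one-gap Lamé equation
$$-\ddot R-2\Lambda R=\beta^2R .$$
The spectrum of $-\partial_u^2+2k^2\operatorname{sn}^2u$ is $[k^2,1]\cup[1+k^2,\infty)$, see e.g. [19]. The allowed bands are therefore
$$\beta^2\in[-k^2\lambda^2,\ 1+\omega^2]\cup[\beta_+^2,\infty),\qquad \beta_+^2=(1-k^2)\lambda^2 .$$

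Let $R(\tau+T)=e^{iq}R(\tau)$. We use the standard properties of the quasi-momentum of a Hill operator [20]:

- $q(\beta)$ is continuous on the closed first quadrant and maps it into itself;
- $|q|\le T|\beta|+\text{const}$;
- for real $\beta$, $q$ is real precisely on the bands, where $q/T$ is the rotation number.

The mode is single valued on the closed string if, for an integer $m$,
$$\beta=\Phi(\beta),\qquad \Phi(\beta)=\frac{q(\beta)+2\pi m/n}{\Delta f}. \tag{4.1}$$
Fix $m\ge2n$ and take $\rho_0$ large. Since $T<\Delta f$, the map $\Phi$ sends a large closed quarter disc into itself. By Brouwer's theorem, (4.1) has a solution, and it satisfies
$$\operatorname{Re}\beta\ge\frac{4\pi}{\Delta f}>\sqrt{1+\omega^2}.$$
The last inequality holds because the two sides tend to $4$ and to at most $\sqrt{10}$.

If $\beta$ were real, $q$ would be real too, and so $\beta\ge\beta_+$. Sturm comparison would then give
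$$q\le T\sqrt{\beta^2+2k^2\lambda^2}\le\sqrt3\,T\beta .$$
Since $T\to0$ and $\beta_+\to\infty$, this makes $\Phi(\beta)<\beta$, a contradiction. Hence $\operatorname{Im}\beta>0$.

As $\Lambda$ is even, $e^{-i\beta\sigma}R(-\tau)$ is also a single valued solution. Substituting $\sigma=t-f(\tau)$, it equals $e^{-i\beta t}$ times a smooth periodic function on the string. It grows like $e^{t\operatorname{Im}\beta}$, which proves the instability.

Different $m$ give different $\beta$, so the number of growing modes is unbounded as $\rho_0\to\infty$. The mechanism is parametric resonance in the Lamé gap, familiar from pulsating strings [19].

## 5 Conclusions

We have shown that spiky strings are nonlinearly orbitally stable for all time in $AdS_d\times\mathcal N$, for every spin, number of spikes and dimension. The perturbation may move the spikes, leave $AdS_3$, and carry momentum on $\mathcal N$. In $2+1$ dimensions the stability is not due to any rounding off, since the spikes persist.

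The stability of the dual spikes in flat spacetime does not carry over to AdS. Large dual spikes have growing modes as soon as there is a transverse AdS direction.

Our results concern classical bosonic strings. The stability proof uses compactness, so it gives no explicit relation between $\epsilon$ and $\delta$, and it controls only the norm (2.4). The instability of the dual spikes has been established at linear order. It would be useful to find a quantitative estimate, to locate the threshold of that instability, and to treat spiky strings with finite angular momentum on $S^5$.
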